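\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\ms}[1]{\mathcal{#1}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notation}[lem]{Notation}
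\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{question}[lem]{Question}

\title[Twistor spaces up to inseparability]{Supersingular twistor spaces are products up to inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the total space of an Artin--Tate family of supersingular K3 surfaces is birational, up to purely inseparable maps, to the product of a K3 surface and a line. We deduce that, for every Artin invariant $\sigma\leq 10$, the total space of the universal supersingular K3 surface is birational in the same sense to the product of the superspecial K3 surface and $\A^{\sigma-1}$. Up to inseparability, this total space is retract rational for all $p\geq5$, and rational if $p\not\equiv1\pmod{24}$. We also interpret the fiber at infinity of an Artin--Tate family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
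\tableofcontents

\section{Introduction}

This note concerns what is true in the isogeny conjecture for supersingular K3 surfaces. Let $k$ be an algebraically closed field of characteristic $p\geq5$. Call two varieties \emph{perfectly birational}, and write $V\approx W$, if their function fields have $k$-isomorphic perfect closures. Let $X_1$ be the superspecial K3 surface, the unique one of Artin invariant $1$.

\begin{question}\label{ques:main}
Is every supersingular K3 surface perfectly birational to $X_1$? Is there a version of this statement that holds for families?
\end{question}

The first question goes back to Rudakov and Shafarevich. The answer is yes in Artin invariant at most $2$, where the surfaces are Kummer surfaces \cite{Ogus79}. Liedtke \cite{Liedtke15} proposed an induction on the Artin invariant, in which each torsor in an Artin--Tate family was to be perfectly birational to its Jacobian by means of a purely inseparable multisection. Bragg and Lieblich \cite{BLpoints} showed that such multisections almost never exist (see also \cite{Liedtke22}). Zou \cite{Zou} has since used the same families in a different way, to prove unirationality in Artin invariant at most $9$. His result does not assert that the parametrizations are purely inseparable.

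We answer the second question in every Artin invariant. Let $\ms U_\sigma$ be the total space of the universal marked supersingular K3 surface of Artin invariant $\sigma$, over a dense open subset of a component of Ogus's period space (Notation \ref{notn:U}). It has dimension $\sigma+1$.

\begin{thm}\label{thm:main}
For $1\leq\sigma\leq10$ we have $\ms U_\sigma\approx X_1\times\A^{\sigma-1}$.
\end{thm}

Thus the induction of \cite{Liedtke15} can be carried out for total spaces, and it reaches Artin invariant $10$. Together with a computation on Kummer varieties (Theorem \ref{thm:kummer}), this gives the following.

\begin{cor}\label{cor:main}
The variety $\ms U_\sigma$ is perfectly retract rational. If $p\not\equiv1\pmod{24}$, then $\ms U_\sigma\approx\A^{\sigma+1}$.
\end{cor}

Theorem \ref{thm:main} comes from a statement about a single twistor line. Recall that a complex twistor space is diffeomorphic to the product of a K3 surface and a sphere, although its fibers vary in moduli. The Artin--Tate twistor spaces of \cite{BLtwistor} behave in the same way.

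\begin{thm}\label{thm:twistor}
Let $J\to\P^1$ be a Jacobian elliptic supersingular K3 surface with generic fiber $E$. Let $\ms X\to\A^1=\Spec k[t]$ be its Artin--Tate family, and let $\pi:\ms X\dashrightarrow J$ be the map given by multiplication by $p$.
\begin{enumerate}
\item The map $\pi$ induces an isomorphism $k(\ms X)^\perf=k(J)(w)^\perf$. The function $t$ is a polynomial in $w$, of separable degree $p$ if $E$ is ordinary and $1$ if $E$ is supersingular.
\item Suppose that $E$ has Mordell--Weil rank greater than $8$, as is always the case when $J$ has Artin invariant $9$. Let $Y_\infty$ be the K3 surface which fills in the family at $t=\infty$. Then $\pi$ restricts to a dominant purely inseparable map $Y_\infty\dashrightarrow J$.
\end{enumerate}
\end{thm}

Bragg and Lieblich ask in \cite[\S1]{BLtwistor} for a natural interpretation of the fiber at infinity of a twistor family. Part (2) supplies one for these families: up to inseparability, it is the base of a ruling of the twistor space.

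\subsection{The idea}
The torsors in an Artin--Tate family depend additively on the parameter. Over the function field $K$ of the base of the elliptic fibration, they therefore fit together into a single commutative algebraic group
\[
0\to E\to G\to\G_a\to0 .
\]
The map $\pi$ is a homomorphism $G\to E$. Its kernel is connected, so over $K^\perf$ the reduced kernel is a copy of $\G_a$, and its cosets rule $\ms X$. When $E$ is ordinary, these rational curves have separable degree $p$ over the parameter line. They make the total space a product without identifying the torsors with one another, which is why Theorem \ref{thm:twistor} is compatible with \cite{BLpoints}. We prove this in Section \ref{sec:additive} and apply it in Section \ref{sec:AT}. The map $\pi$ is the one used by Zou, and groups such as $G$ appear in the work of Raynaud and Totaro on pseudo-abelian varieties \cite{Totaro}.

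Each curve of the ruling has a single point over $t=\infty$, and these points sweep out a divisor. In Section \ref{sec:infinity} we show that this divisor is not ruled, which forces it to be the K3 fiber. In Section \ref{sec:kummer} we find a similar ruling on supersingular Kummer varieties. In Section \ref{sec:generic} we check that the Artin--Tate family of the generic surface of Artin invariant $\sigma$ gives the generic surface of Artin invariant $\sigma+1$, with no separable base change, and conclude by induction.

\subsection{Relation to the Artin conjecture}
We do not prove Artin's conjecture that all supersingular K3 surfaces are unirational. It remains open for the general surface of Artin invariant $10$. Nor do we answer the first part of Question \ref{ques:main}. The rulings constructed here dominate the parameter lines, so the parametrizations of Corollary \ref{cor:main} do not restrict to parametrizations of the fibers.

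\section{Definitions and notation}\label{sec:defs}

A variety $V$ is \emph{perfectly rational} if $V\approx\A^{\dim V}$. It is \emph{perfectly retract rational} if there are dense open subsets $V_0\subset V$ and $O\subset\A^n$, and $k$-morphisms of perfections $V_0^\perf\to O^\perf\to V^\perf$, whose composite is the inclusion. Both properties depend only on the class of $V$ under $\approx$, and both pass from $V$ to $V\times\A^1$.

A K3 surface $X$ over a field $L\supset k$ is \emph{split} if the Galois group of $L$ acts trivially on $\NS(X_{\overline L})$. We write $\Lambda_\sigma$ for the supersingular K3 lattice of Artin invariant $\sigma$. We use the following known results, in which $\Omega$ is an algebraically closed field containing $k$.

\begin{enumerate}
\item[(A)] A supersingular K3 surface over $\Omega$ of Artin invariant at most $9$ has a Jacobian elliptic fibration (\cite[Proposition 3.9]{Liedtke15}; see also \cite[\S2.1]{Zou}).

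\item[(B)] Let $J$ be a supersingular K3 surface over a perfect field $L$. The fppf sheaf associated to $T\mapsto\H^2(J_T,\mu_p)$ is a group scheme. Its identity component $U$ is isomorphic to $\G_a$, and $U(\Omega)\to\Br(J_\Omega)$ is surjective with finite kernel for $\Omega\supset L$. Every section of this sheaf over an affine scheme $T$ comes from a class in $\H^2(J_T,\mu_p)$, which is unique modulo $\H^2(T,\mu_p)$. See \cite{Artin} and \cite[2.1.5, 2.1.6, 2.2.4--2.2.6]{BLtwistor}.

\item[(C)] If $J$ is a Jacobian elliptic supersingular K3 surface over $\Omega$ of Artin invariant $\sigma$, then the minimal elliptic surface associated to a nonzero Brauer class is non-Jacobian, and is a supersingular K3 surface of Artin invariant $\sigma+1$ (\cite[\S6]{BLpoints}, \cite[\S4.3]{BLtwistor}, \cite[\S2.3]{Zou}).

\item[(D)] Ogus's period space $M_\sigma$ is smooth, projective and irreducible over $\F_p$, of dimension $\sigma-1$, with field of constants $\F_{p^2}$. The period map from the moduli space of K3 surfaces $X$ with a marking $\Lambda_\sigma\hookrightarrow\NS(X)$ to $M_\sigma$ is \'etale and surjective. Two marked surfaces of Artin invariant $\sigma$ over $\Omega$ with the same period and the same ample cone are isomorphic as marked surfaces, by a unique isomorphism. Ample cones can always be matched by changing a marking by $\pm1$ and reflections in $(-2)$-classes, which does not change the period. See \cite{Ogus79,Ogus83}.
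\end{enumerate}

Since K3 surfaces have no nonzero vector fields, the unique isomorphism in (D) descends to any field over which both surfaces are defined and split.

\begin{notation}\label{notn:U}
Choose a component of $M_\sigma\otimes k$, and let $L_\sigma$ be the perfect closure of its function field. By (D) and descent there is a split K3 surface $X_\sigma$ over $L_\sigma$ whose period is the tautological point, and it is unique up to isomorphism. We let $\ms U_\sigma$ be any $k$-variety with
\[
k(\ms U_\sigma)^\perf=L_\sigma(X_\sigma)^\perf .
\]
\end{notation}

For $\sigma=1$ we have $L_1=k$, and $X_1$ is the Kummer surface of a product of two supersingular elliptic curves \cite{Ogus79}. The $p$th power automorphism of $k$ exchanges the two components of $M_\sigma\otimes k$ and preserves the isomorphism class of $X_1$. It therefore suffices to prove Theorem \ref{thm:main} for one component.

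\section{Additive families of torsors}\label{sec:additive}

In this section $K$ is any field of characteristic $p$, and $E$ is an elliptic curve over $K$. We write $\wedge$ for the contracted product of torsors and $t$ for the coordinate on $\G_a$. We repeatedly use that every morphism $\G_a^n\to E$ is constant.

\begin{defn}
An \emph{additive family} of $E$-torsors is an $E$-torsor $G\to\G_a$ such that $m^*G\cong\mathrm{pr}_1^*G\wedge\mathrm{pr}_2^*G$, where $m:\G_a^2\to\G_a$ is the addition.
\end{defn}

\begin{lem}\label{lem:group}
An additive family $G$ has the structure of a commutative algebraic group for which $0\to E\to G\to\G_a\to0$ is exact, and the action of $E$ is by translation.
\end{lem}

\begin{proof}
Restricting the given isomorphism to $(0,0)$ shows that the fiber $G_0$ is a trivial torsor. Choose $e\in G_0(K)$. The isomorphism is the same as a morphism $G\times G\to G$ over $m$ which is $E$-equivariant in each variable. After translating by an element of $E(K)$, we may assume that it sends $(e,e)$ to $e$. The failures of associativity, of commutativity, and of $e$ to be a unit are measured by morphisms from $\G_a^3$, $\G_a^2$ and $\G_a$ to $E$. These vanish at the origin, so they vanish identically. Inverses exist because an equivariant map of torsors is an isomorphism. Finally, a group algebraic space of finite type over a field is a scheme.
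\end{proof}

\begin{prop}\label{prop:ruling}
Let $G\to\G_a$ be an additive family which has no section. Let $\pi:G\to E$ be a morphism with $\pi(y+a)=\pi(y)+pa$ for $a\in E$. Then, regarding $K(E)$ as a subfield of $K(G)$ through $\pi$, there is an element $w$ such that
\[
K(G)^\perf=K(E)(w)^\perf\qquad\text{and}\qquad t=t_0+\Phi(w).
\]
Here $t_0\in K(E)^\perf$, and $\Phi$ is a nonzero additive polynomial over $K^\perf$. The separable degree of $\Phi$ is $p$ if $E$ is ordinary and $1$ if $E$ is supersingular.
\end{prop}

\begin{proof}
Give $G$ the group structure of Lemma \ref{lem:group}. Composing $\pi$ with a translation, we may assume that $\pi(e)=0$. The morphism $(y,y')\mapsto\pi(y+y')-\pi(y)-\pi(y')$ is invariant under $E\times E$, so it factors through $\G_a^2$ and vanishes. Thus $\pi$ is a surjective homomorphism, and its kernel $H$ is an extension
\[
0\to E[p]\to H\to\G_a\to0 .
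\]

We claim that $H$ is connected. This is clear if $E$ is supersingular, so suppose that $E$ is ordinary. The identity component $H^0$ surjects onto $\G_a$, and $H^0\cap E[p]$ is an open subgroup of $E[p]$. If $H^0\neq H$, this subgroup must be $E[p]^0$, which becomes isomorphic to $\mu_p$ over $K^\sep$. Over $K^\sep$, the map $H^0\to\G_a$ is then a $\mu_p$-torsor with a rational point over the origin. The affine line has trivial Picard group and only constant units, so by the Kummer sequence this torsor has a section. The section is unique, since $\mu_p(K^\sep[t])=1$, and hence descends to $K$. This gives a section of $G\to\G_a$, a contradiction.

It follows that $N=(H_{K^\perf})_{\mathrm{red}}$ is a smooth connected group which is finite over $\G_a$, and so $N\cong\G_a$. The isogeny $N\to\G_a$ is given by an additive polynomial $\Phi$, whose roots correspond to the geometric points of $E[p]$. This gives the separable degree.

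The generic fiber of $\pi$ is an $H$-torsor over $K(E)$. Over the perfect field $K(E)^\perf$, its reduced subscheme is smooth and is an $N$-torsor. Since $\H^1(K(E)^\perf,\G_a)=0$, this torsor is trivial. Let $w$ be the coordinate given by a trivialization. Passing to a purely inseparable extension and to the reduced subscheme does not change the perfect closure of the function field, so $K(G)^\perf=K(E)(w)^\perf$. The formula for $t$ holds because $t:G\to\G_a$ is a homomorphism.
\end{proof}

\begin{remark}
The group $N$ is the affine subgroup given by Chevalley's structure theorem, which is available only over a perfect field. When $N$ does not descend to $K$, the group $G$ is a pseudo-abelian variety in the sense of \cite{Totaro}.
\end{remark}

\section{Artin--Tate families}\label{sec:AT}

We recall the construction of \cite[\S4.3]{BLtwistor} in the form that we need, over a perfect field $L\supset k$. Let $J$ be a split supersingular K3 surface over $L$, with a Jacobian elliptic fibration over $\overline L$. The class of a fiber is Galois invariant, and the zero section is the only effective divisor in its class. Hence the fibration descends to a fibration $f:J\to B$ with a section, where $B$ is a smooth curve of genus $0$ over $L$.

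Put $K=L(B)$, and let $E/K$ be the generic fiber. Let $\ms E=\Pic^0_{J/B}$ be the group scheme of invertible sheaves of degree $0$ on every component of every fiber. This is the identity component of the N\'eron model of $E$. It acts on $J$, preserving each component of each fiber.

Fix an isomorphism $U\cong\G_a$ in (B), and a $\mu_p$-gerbe on $J\times U$ representing the universal class $\alpha$. If $\ms L$ is an invertible twisted sheaf, then $\ms L^{p}$ is an ordinary invertible sheaf. For an integral curve $\Theta\subset J_{\overline L}$ with normalization $\widetilde\Theta$, the image of $\alpha_t$ in $\H^2(\widetilde\Theta,\mu_p)=\Z/p$ is locally constant in $t$, and therefore zero. So the degree of $\ms L^p$ on $\Theta$ is always divisible by $p$.

Let $P\to B\times U$ be the relative Picard sheaf of invertible twisted sheaves $\ms L$ such that $\ms L^p$ has degree $0$ on every component of every fiber. Such sheaves exist on each geometric fiber, by Tsen's theorem and the preceding remark, and their deformations are unobstructed. Thus $P$ is an $\ms E$-torsor for the \'etale topology. It comes with a map
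\[
\pi:P\to\ms E,\qquad\ms L\mapsto\ms L^p,
\]
which satisfies $\pi(y+a)=\pi(y)+pa$.

By (B), the classes $m^*\alpha$ and $\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha$ differ by a class pulled back from $U\times U$. Such a class does not affect the relative Picard sheaf. The tensor product of twisted sheaves therefore gives an isomorphism
\begin{equation}\label{eq:additive}
\mathrm{pr}_1^*P\wedge\mathrm{pr}_2^*P\cong m^*P
\end{equation}
compatible with $\pi$.

\begin{defn}
The \emph{Artin--Tate family} of $f$ is the contracted product $\ms X=P\wedge^{\ms E}(J\times U)$. We write $X$ for the generic fiber of $\ms X\to U$, which is a surface over $L(t)$.
\end{defn}

\'Etale locally on $B\times U$, a section of $P$ identifies $\ms X$ with $J\times U$. So $\ms X\to U$ is smooth and proper, and its geometric fibers are the minimal elliptic surfaces associated to the Brauer classes of the $\alpha_t$. These local identifications also give a canonical bijection between the fiber components of $\ms X_t\to B$ and those of $J\to B$. The torsor $P_t$ is the open subset of $\ms X_t$ consisting of the smooth points of the fibers that lie on the components corresponding to the identity components. By (B) and (C), $X$ is a supersingular K3 surface whose Artin invariant is one more than that of $J$.

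\begin{thm}\label{thm:product}
The map $\pi$ induces an isomorphism $L(\ms X)^\perf=L(J)(w)^\perf$, under which $t=t_0+\Phi(w)$ as in Proposition \ref{prop:ruling}.
\end{thm}

\begin{proof}
Let $G$ be the restriction of $P$ to $\Spec K\times U$. It is an additive family by \eqref{eq:additive}. It has no section, because $X$ is non-Jacobian. Since $K(G)=L(\ms X)$ and $K(E)=L(J)$, Proposition \ref{prop:ruling} gives the result.
\end{proof}

The case $L=k$ is Theorem \ref{thm:twistor}(1). We record two further properties of the family.

\begin{lem}\label{lem:recover}
Let $\Omega\supset L$ be algebraically closed, and let $t_1,t_2\in U(\Omega)$. If there is an isomorphism of $\ms E_\Omega$-torsors $P_{t_1}\cong P_{t_2}$ compatible with $\pi$, then $t_1=t_2$.
\end{lem}

\begin{proof}
Put $u=t_1-t_2$. By \eqref{eq:additive}, $P_u$ has a section over $B_\Omega$ which is killed by $\pi$. Since $\Br(B_\Omega)=0$, this section is represented by an invertible twisted sheaf $\ms L$ on $J_\Omega$ with $\ms L^p\cong f^*\ms N$. Up to sign, $\alpha_u$ is thus the Kummer class of $f^*\ms N$. Restricting to the zero section shows that $p$ divides $\deg\ms N$. Hence $\alpha_u=0$ in $\H^2(J_\Omega,\mu_p)$, which means that $u=0$.
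\end{proof}

Let $\Omega$ be an algebraic closure of $L(t)$, and let $X_\eta$ be the generic fiber of $X_\Omega\to B_\Omega$. The degree $p$ class $p[y]-\pi(y)$ does not depend on the point $y$ of $X_\eta$. By Tsen's theorem it is an element $D\in\Pic(X_\eta)$. Note that $D$ and $\pi$ determine each other.

\begin{lem}\label{lem:split}
The surface $X$ is split over $L(t)$.
\end{lem}

\begin{proof}
The Galois group fixes the class of a fiber. It fixes each component of each reducible fiber, since these correspond canonically to those of $J$. The quotient of $\NS(X_\Omega)\otimes\Q$ by these classes is $\Pic(X_\eta)\otimes\Q$. This is spanned by $D$, which is invariant because $\pi$ is defined over $L(t)$, and by $\Pic^0(X_\eta)=E(\Omega(B))$, on which the action is trivial because $J$ is split. So the action on $\NS(X_\Omega)\otimes\Q$ is unipotent. It also factors through a finite group, so it is trivial.
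\end{proof}

\section{The fiber at infinity}\label{sec:infinity}

In this section $L=k$, so that $B=\P^1$ and $K=k(x)$. Put $R=k[[t^{-1}]]$.

By Lemma \ref{lem:split}, $X$ has a marking over $k(t)$. Its period extends to an $R$-point of the period space, by properness, and this point lifts to the moduli space because the period map is \'etale and surjective. By (D) we obtain a smooth proper family $\ms Y\to\Spec R$ with generic fiber $X\otimes k((t^{-1}))$. It is projective, because a multiple of every divisor class on the closed fiber lies in the image of the marking. We let $Y_\infty$ be the closed fiber.

We now construct a second model. Let $Z$ be the normalization of $J\times\P^1$ in $k(\ms X)$, with respect to the generically finite map $(\pi,t)$. The prime divisors of $Z$ over $J\times\{\infty\}$ correspond to the valuations of $k(\ms X)$ which are trivial on $k(J)$ and negative on $t$. Since $t$ is a polynomial in $w$, Theorem \ref{thm:product} shows that there is exactly one, namely $w=\infty$, and that its residue field is purely inseparable over $k(J)$. Call this divisor $\Sigma$.

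\begin{lem}\label{lem:notruled}
If $E(K)$ has rank greater than $8$, then $\Sigma$ is not birationally ruled.
\end{lem}

\begin{proof}
Let $Z_K$ be the restriction of $Z$ to the generic point of $B$. It is finite over $E\times\P^1_K$ and contains $G$ as an open subset. The map $(\pi,t)$ is equivariant if $a\in E$ acts on $E\times\P^1_K$ as translation by $pa$. Since $E\times_KZ_K$ is normal, the action of $E$ on $G$ extends to $Z_K$. Since $E$ is smooth, the action preserves the reduced curve $\Sigma_K$ and lifts to its normalization $C$.

Let $K_1=\H^0(C,\ms O_C)$. This is a finite extension of $K$ inside $K(E)^\perf$, so $K_1=k(x^{1/p^i})$ for some $i$. As $K_1$ is a function field in one variable over a perfect field and is algebraically closed in $k(\Sigma)$, the curve $C$ is geometrically integral over $K_1$ by MacLane's theorem \cite[Lemma 7.2]{Badescu}. The orbits of $E_{K_1}$ on $C$ have dimension $1$, because $C\to E$ is equivariant. Hence $C$ is a homogeneous space for $E_{K_1}$. In particular, it is a smooth curve of genus $1$ whose Jacobian is isogenous to $E_{K_1}$.

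The curve $E_{K_1}$ is not isogenous to a constant curve: $E$ has a place of bad reduction, and bad reduction persists under purely inseparable extensions. By the theorems of Tsen and Lang--N\'eron, $\Pic^0(C)=\Jac(C)(K_1)$ is finitely generated. Its rank is greater than $8$.

Let $S$ be the relatively minimal elliptic surface with generic fiber $C$. It is birational to $\Sigma$, and $K_S^2=0$. If $S$ were birationally ruled, then Noether's formula would give $b_2(S)=10-8q(S)\leq10$. The surjection $\Pic(S)\to\Pic(C)$ kills the class of a fiber and the divisible group $\Pic^0(S)$. So $\Pic(C)$ would have rank at most $9$, and $\Pic^0(C)$ would have rank at most $8$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twistor}(2)]
After base change to $R$, the normal scheme $Z$ is birational to the regular scheme $\ms Y$, and $\Sigma$ is a prime divisor whose center on $\ms Y$ lies in $Y_\infty$. By a theorem of Abhyankar \cite[VI.1.2]{Kollar}, an exceptional divisor over a regular scheme is birationally ruled. By Lemma \ref{lem:notruled}, $\Sigma$ is therefore not exceptional, and it defines the same valuation as $Y_\infty$. Thus $\pi$ restricts on $Y_\infty$ to the dominant purely inseparable map $\Sigma\to J$.

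Finally, if $J$ has Artin invariant $9$, then the fiber components not meeting the zero section span a lattice of rank at most $2$ \cite[\S2.2]{Zou}. By the Shioda--Tate formula, $E(K)$ then has rank at least $18$.
\end{proof}

\section{Supersingular Kummer varieties}\label{sec:kummer}

To deduce Corollary \ref{cor:main} from Theorem \ref{thm:main}, we need to understand $X_1$. It is useful to consider Kummer varieties of all dimensions at once. The argument is in the spirit of Shioda's parametrization of Fermat surfaces \cite{Shioda}.

\begin{lem}\label{lem:isogenous}
If $A$ and $A'$ are supersingular abelian varieties over $k$ of the same dimension $n\geq2$, then $A/{\pm1}\approx A'/{\pm1}$.
\end{lem}

\begin{proof}
Fix a supersingular elliptic curve $E_0$ and an isogeny $E_0^n\to A$. Factor it as an \'etale isogeny $E_0^n\to A_0$ followed by a purely inseparable one. The first has degree prime to $p$, so $A_0$ is superspecial. By theorems of Oort and Deligne, $A_0\cong E_0^n$ (see \cite[\S1.6]{LiOort}). Thus there is a purely inseparable isogeny $E_0^n\to A$. It commutes with $-1$, so $A/{\pm1}\approx E_0^n/{\pm1}$.
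\end{proof}

\begin{thm}\label{thm:kummer}
Write $p-1=2gd$, where $g$ is a power of $2$ and $d$ is odd. Let $A$ be a supersingular abelian variety over $k$ of dimension $n\geq2$.
\begin{enumerate}
\item If $g$ divides $n$, then $A/{\pm1}$ is perfectly rational.
\item In all cases, $A/{\pm1}$ is perfectly retract rational.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be the hyperelliptic curve $y^2=x^p-x$, with hyperelliptic involution $\iota$. It is a quotient of the Hermitian curve $y^{p+1}=x^p-x$, so its Jacobian is supersingular. The group $\mu_d\subset\F_p^\times$ acts on $\Gamma$ by $(x,y)\mapsto(\zeta^2x,\zeta y)$. The invariants $u=x^d$ and $v=yx^{(d-1)/2}$ identify the quotient with the hyperelliptic curve
\[
C:\quad v^2=u(u^{2g}-1),
\]
which has genus $g$.

For (1), write $n=gr$. By Lemma \ref{lem:isogenous} we may take $A=\Jac(C)^r$. The Abel--Jacobi map based at infinity gives a birational map $(\Sym^gC)^r\to A$, which carries the diagonal action of $\iota$ to $-1$. Hence $A/{\pm1}$ is birational to $(\Gamma^n/\iota)/W$, where $W=(\mu_d\wr S_g)^r$.

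The function field of $\Gamma^n/\iota$ is generated by the $x_i$ and the ratios $y_i/y_j$. Thus $\Gamma^n/\iota$ is $W$-equivariantly birational to the variety $V$ of pairs $(x,[y])\in\A^n\times\P^{n-1}$ such that all $y_i$ are nonzero and
\[
(x_1^p-x_1,\dots,x_n^p-x_n)=s\,(y_1^2,\dots,y_n^2)
\]
for some scalar $s$. The geometric generic fiber of $V\to\P^{n-1}$ is a subgroup of $\G_a^n$ which is an $\F_p^n$-torsor over the $s$-line. Its quotient by the kernel of a nonzero character $(a_i)\in\F_p^n$ is the cover $z^p-z=(\sum a_iy_i^2)s$. This is connected, since $\sum a_iy_i^2\neq0$. So the fiber is connected, and it is isomorphic to $\G_a$.

The group $W$ acts on the $y_i$ as a product of monomial reflection groups, with a polynomial ring of invariants. So $Q=\P^{n-1}/W$ is a weighted projective space, and is rational. The geometric generic fiber of $V/W\to Q$ receives a finite surjective map from $\A^1$. It is therefore irreducible, and its reduction is a rational curve with exactly one place at infinity. Over the perfect field $k(Q)^\perf$, the reduced generic fiber is thus birational to a smooth curve of genus $0$ with a rational point. Hence $V/W\approx Q\times\P^1$, which proves (1).

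For (2), choose a supersingular abelian variety $A'$ such that $g$ divides $\dim(A\times A')$. By (1), there is a dense open subset $O\subset(A\times A')/{\pm1}$ whose perfection is isomorphic to that of an open subset of an affine space.

We claim that the graphs of the homomorphisms $h:A\to A'$ are Zariski dense in $A\times A'$. Let $\xi$ be the generic point of $A$. The closure of the group $\{h(\xi)\}$ in $A'_{k(A)}$ has as its identity component an abelian subvariety. By Chow's rigidity theorem this subvariety is defined over $k$, and so it contains every $h(A)$. These images generate $A'$, since $A$ and $A'$ are isogenous to powers of the same elliptic curve. This proves the claim.

In particular, the graph of some $h$ meets the preimage of $O$. It gives a rational section of the projection $O\to A/{\pm1}$, as required.
\end{proof}

\begin{cor}\label{cor:X1}
The surface $X_1$ is perfectly retract rational. It is perfectly rational if $p\not\equiv1\pmod{24}$.
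\end{cor}

\begin{proof}
Apply Theorem \ref{thm:kummer} with $n=2$. This gives the first statement, and it gives the second when $p\not\equiv1\pmod8$. In the remaining case $p\equiv2\pmod3$. Here we use Katsura's theorem that $X_1$ admits a dominant purely inseparable map from $\P^2$ when $p\not\equiv1\pmod{12}$ (\cite[Theorem 5.10]{Katsura}; see also \cite{KS}).
\end{proof}

\section{The generic supersingular K3 surface}\label{sec:generic}

It remains to relate Artin--Tate families to the period spaces. That $M_{\sigma+1}$ is fibered in rational curves over $M_\sigma$ is the subject of \cite[\S4]{Liedtke15} and \cite[\S3]{BLtwistor}. We need the following precise form, for which we give a direct proof.

\begin{prop}\label{prop:generic}
Let $\sigma\leq9$. Apply the construction of Section \ref{sec:AT} to $L=L_\sigma$ and $J=X_\sigma$, with any Jacobian elliptic fibration. The period of $X$ identifies $L_\sigma(t)^\perf$ with the field $L_{\sigma+1}$ attached to a component of $M_{\sigma+1}\otimes k$. Over this field, $X$ is isomorphic to $X_{\sigma+1}$.
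\end{prop}

\begin{proof}
By Lemma \ref{lem:split}, $X$ has a marking over $L(t)$. Let $\kappa\subset L(t)$ be the residue field of its period point in $M_{\sigma+1}\otimes k$, and let $\Omega$ be an algebraic closure of $L(t)$. We will show that every $\gamma\in\Aut(\Omega/\kappa)$ fixes $L(t)$. It then follows that $\kappa^\perf=L(t)^\perf$. This field has transcendence degree $\sigma=\dim M_{\sigma+1}$ over $k$, so the period point is a generic point, and the proposition follows.

Fix $\gamma$. The marked surface $X_\Omega$ and its conjugate by $\gamma$ have the same period and the same ample cone. By (D), there is a $\gamma$-semilinear automorphism $\varphi$ of $X_\Omega$ which acts trivially on $\NS(X_\Omega)$. It preserves the elliptic fibration, so it induces a $\gamma$-semilinear automorphism of the Jacobian of $X_\eta$. This extends to an automorphism $\psi$ of $J_\Omega$ and of $\ms E_\Omega$, and we have
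\begin{equation}\label{eq:equivariant}
\varphi(y+a)=\varphi(y)+\psi(a).
\end{equation}
The components of the reducible fibers of $X_\Omega$ are $(-2)$-curves, so $\varphi$ preserves each of them. In particular, $\varphi$ preserves the open subset $P_t\subset X_\Omega$.

We claim that $\psi$ acts trivially on $\NS(J_\Omega)$. It preserves every section, because $\varphi$ acts trivially on $\Pic^0(X_\eta)=E(\Omega(B))$. A local section $y$ of $P_t$ gives a local isomorphism $i_y:J_\Omega\to X_\Omega$, and \eqref{eq:equivariant} says that $\varphi\circ i_y=i_{\varphi(y)}\circ\psi$. Both $i_y$ and $i_{\varphi(y)}$ induce the canonical bijection on fiber components. Hence $\psi$ preserves each component of each reducible fiber. Sections and fiber components generate $\NS(J_\Omega)$, so the claim follows.

Consequently $\gamma$ fixes the period point of $J$, and therefore fixes $L=L_\sigma$. By the uniqueness in (D), $\psi$ is the automorphism $\mathrm{id}\times\gamma$ of $J\otimes_L\Omega$. The pair $(P,\pi)$ is defined over $L$, so the conjugate of $(P_t,\pi)$ by $\gamma$ is $(P_{\gamma(t)},\pi)$. By \eqref{eq:equivariant}, $\varphi$ gives an isomorphism of $\ms E_\Omega$-torsors between $P_t$ and $P_{\gamma(t)}$. It is compatible with $\pi$, because $\varphi$ fixes the class $D$. Lemma \ref{lem:recover} now gives $\gamma(t)=t$.
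\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\ms U_1\approx X_1$. If $\sigma\leq9$, then $X_\sigma$ has a Jacobian elliptic fibration by (A). Let $\ms X$ be its Artin--Tate family. Proposition \ref{prop:generic} and Theorem \ref{thm:product} give
\[
L_{\sigma+1}(X_{\sigma+1})^\perf=L_\sigma(\ms X)^\perf=L_\sigma(X_\sigma)(w)^\perf .
\]
That is, $\ms U_{\sigma+1}\approx\ms U_\sigma\times\A^1$. The theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Combine Theorem \ref{thm:main} with Corollary \ref{cor:X1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{Badescu} L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem{BLtwistor} D.~Bragg and M.~Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

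\bibitem{BLpoints} D.~Bragg and M.~Lieblich, \emph{Perfect points on curves of genus one and consequences for supersingular K3 surfaces}, Compos. Math. \textbf{158} (2022); arXiv:1904.04803.

\bibitem{Katsura} T.~Katsura, \emph{Generalized Kummer surfaces and their unirationality in characteristic $p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 1--41.

\bibitem{KS} T.~Katsura and M.~Sch\"utt, \emph{Zariski K3 surfaces}, arXiv:1710.08661.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LiOort} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem{Liedtke15} C.~Liedtke, \emph{Supersingular K3 surfaces are unirational}, Invent. Math. \textbf{200} (2015), 979--1014.

\bibitem{Liedtke22} C.~Liedtke, Erratum to \emph{Supersingular K3 surfaces are unirational}, Invent. Math.

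\bibitem{Ogus79} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{Ogus83} A.~Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 361--394.

\bibitem{Shioda} T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. \textbf{211} (1974), 233--236.

\bibitem{Totaro} B.~Totaro, \emph{Pseudo-abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 693--721.

\bibitem{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
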